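\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Minimize}{\mathop{\rm Minimize}\limits}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sd}{\triangle}

\begin{document}

\title[Minimizers of an adhesive obstacle problem]{Existence, regularity and uniqueness for an adhesive obstacle problem with small bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An obstacle problem for hypersurfaces is studied, whose energy consists of a small Willmore term, tension and adhesion. The main result is an exact reduction to finite dimensions: in every dimension, a varifold competitor near a smooth capillary equilibrium has at least the energy of a member of a finite-dimensional family of classical solutions. For membranes of dimension at most three on a smooth periodic substrate, it follows that minimizers exist, are of class $C^{1,1}$ with smooth free boundary, and are generically unique. Their free boundaries converge smoothly as the bending rigidity vanishes. It also follows that strongly adhering vesicles of given volume and area are unique and rotationally symmetric, provided that the area is less than that of the half ball of the same volume.
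\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main results}

Consider a membrane above a rigid substrate, whose shape is governed by
\begin{equation}\label{problem}
\Minimize_{u\ge\psi}:\ E_\eps[u]=\eps^2\int H^2\,dA+\int dA-\int_{\{u=\psi\}}(1-\alpha)\,dA .
\end{equation}
The obstacle $\psi$ and the adhesion coefficient $\alpha\in(0,1)$ are smooth functions on $\T^n=\R^n/\mathbb{Z}^n$. The sum of the principal curvatures of the graph of $u$ is denoted by $H$, and its area element by $dA$. For $n=1$ this is the model of Pierre-Louis \cite{PL08}.

Miura \cite{Mi16} studied the limit $\eps\downarrow0$ for $n=1$. Minimizers of $E_0$ have edges of angle $\theta=\arccos\alpha$, and he proved that $(E_\eps-\inf E_0)/\eps$ $\Gamma$-converges to the energy of these edges,
\begin{equation}\label{line}
F=\int_{\text{free boundary}}4(\sqrt2-\sqrt{1+\alpha})\,d\mathcal{H}^{n-1}.
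\end{equation}
The purpose of that result is to understand the minimizers for small $\eps>0$. For $n\ge2$ one first has to ask whether there are any. A bound on $\int H^2$ controls neither the slope nor the topology of a minimizing sequence, and for $n\ge3$ it is supercritical for the known regularity theories. Moreover, a $\Gamma$-limit alone does not exclude small blisters or a rough free boundary.

We answer these questions for small $\eps$. Since minimizers may overhang \cite{Mi17}, we minimize over \emph{membranes}. These are integral varifolds $V$ with square integrable mean curvature which contain the boundary of a region $\Omega$; in (\ref{problem}), $\Omega$ is the region above the graph. Precise definitions are in \S\ref{s:energy}.

\begin{theorem}[Membranes on a periodic substrate]\label{main1}
Let $n\le3$. More generally, let $n$ be arbitrary and suppose that all minimizers of $E_0$ are regular. Then the following statements hold for sufficiently small $\eps>0$.
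\begin{enumerate}
\item $E_\eps$ attains its infimum among membranes. Every minimizer is an embedded $C^{1,1}$ hypersurface of multiplicity one. Its free boundary is a smooth closed $(n-1)$-manifold, possibly empty, and its free part is smooth up to the free boundary. The mean curvature jumps there by $\sqrt{1-\alpha}/\eps$.
\item Every sequence of minimizers with $\eps\downarrow0$ has a subsequence converging to a minimizer of $E_0$ which has least $F$ among all minimizers of $E_0$. The free boundaries converge in $C^\infty$, and so do the free parts away from the free boundary. At the scale $\eps$ around the free boundary, the free parts converge smoothly to cylinders over the borderline elastica.
\item If $\alpha>|\nabla\psi|/\sqrt{1+|\nabla\psi|^2}$, then every minimizer is the graph of a $C^{1,1}$ function. These functions are exactly the solutions of (\ref{problem}) in $W^{2,1}(\T^n)$.
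\item If only one minimizer of $E_0$ has least $F$, and it is strictly stable, then the minimizer of $E_\eps$ is unique and has an asymptotic expansion to all orders in $\eps$. For $n\le3$, this hypothesis holds for the coefficient $\alpha+\kappa$ for almost every constant $\kappa$ with $0<\alpha+\kappa<1$.
\end{enumerate}
\end{theorem}

The method also applies to the model of Seifert and Lipowsky \cite{SL90} for a closed vesicle $\Omega\subset\R^{n+1}_+$ adhering to the wall $S=\partial\R^{n+1}_+$.

\begin{theorem}[Strongly adhering vesicles]\label{main2}
Let $n\ge1$, and let $A$ lie strictly between the boundary areas of the ball and of the half ball of unit volume. For all sufficiently large $W$, the energy
\[
\int|\vec H|^2\,d\|V\|-W\|V\|(S)
\]
has a minimizer among membranes of volume $1$ and area $A$, and it is unique up to horizontal translations. It is a rotationally symmetric embedded $C^{1,1}$ sphere, which adheres along a disk and whose free part is smooth up to the edge of that disk.
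\end{theorem}

For $n=2$ this covers the reduced volumes between $4/(3\sqrt3)\approx0.77$ and $1$. No symmetry or topology is imposed on the competitors. We make no claim about large $\eps$ or about larger values of $A$.

Both results come from Theorem \ref{reduction}, which holds in all dimensions and says roughly the following. Near a smooth equilibrium of $E_0$ there are classical solutions $\Omega_\eps^\tau$, indexed by finitely many moments $\tau\in\R^m$, such that
\[
E_\eps[\Omega,V]\ge E_\eps[\Omega^\tau_\eps]+c\,|\Omega\sd\Omega_\eps^\tau|^2
\]
for every membrane in a fixed $L^1$-neighborhood with the same moments. There is no error term, and $m$, $c$ and the neighborhood do not depend on $\eps$. Thus we never have to regularize a weak solution.

The key point is a calibration. Testing the mean curvature against a vector field bounds $E_\eps$ from below by an anisotropic perimeter. If the field is taken normal to the \emph{substrate} in the boundary layer, then this perimeter satisfies a strict Weierstrass condition whenever $\theta<\pi/2$. The calibration is used twice: it gives the linear estimate needed to construct $\Omega_\eps^\tau$, and it proves minimality.

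\subsection{Related problems}

\subsubsection{Viewpoint of energies and settings}

For curves, existence follows from the direct method, and \cite{Mi17} gives conditions for and against overhangs. For surfaces, existence results for Willmore graphs are generally formulated for a relaxed energy \cite{DGR17}. Minimizing Canham--Helfrich spheres without a substrate are obtained in \cite{MS20} in a class which allows branching and bubbling.

Free boundary problems of Alt--Caffarelli type with the linearized bending energy are studied in \cite{DKV20,Mu22,LN25,DHN26}. I know of no earlier existence and free boundary regularity theorem for (\ref{problem}) with $n\ge2$, and of no earlier uniqueness theorem for adhering vesicles with both constraints. The energy $E_0$ is a capillary energy, and the restriction $n\le3$ comes only from its regularity theory \cite{Ta77,DM15,CEL25}.

\subsubsection{Viewpoint of singular perturbations}

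The density in (\ref{line}) and the optimal profile appear in \cite{Mi16}. Convergence of minimizing curves to the borderline elastica, and uniqueness, are proved for clamped curves in \cite{Mi20}. For vesicles, the jump condition and the boundary layer were derived formally in \cite{SL90,DMG07,TFG02}.

We borrow several standard ideas. Boundary layer expansions go back to \cite{VL57}, and their combination with a spectral estimate is familiar from phase field models \cite{dMS95,ABC94}. The calibration is a field of extremals in the sense of Weierstrass. Making an equilibrium minimal by fixing finitely many moments follows an idea of White \cite{Wh94}, and the truncation in \S\ref{s:trunc} is a weighted form of Almgren's argument (see \cite{Ma12}).

\subsection{Organization}

Notation is fixed in \S\ref{s:energy}, and \S\ref{s:zero} treats $\eps=0$. The reduction theorem is stated in \S\ref{s:red} and proved in \S\ref{s:lower} and \S\ref{s:constr}. Theorems \ref{main1} and \ref{main2} are deduced in \S\ref{s:main}.

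\section{Energy and function spaces}\label{s:energy}

\subsection{Membranes}

In the \emph{periodic case}, $D=\{x_{n+1}>\psi(x')\}\subset\T^n\times\R$. In the \emph{flat case}, $D=\R^{n+1}_+$ and $\alpha$ is constant. Put $S=\partial D$ and $d=\operatorname{dist}(\cdot,S)$. Near $S$ we extend $\alpha$ constantly along normals and set
\[
e=\nabla d,\qquad \Pi=\mathrm{Id}-e\otimes e,\qquad H_S=-\dv e,\qquad \alpha_\eps=\alpha+\eps^2H_S^2 .
\]

\begin{definition}
A set $\Omega\subset D$ of finite perimeter is \emph{admissible} if $|D\setminus\Omega|<\infty$ in the periodic case, or $|\Omega|<\infty$ in the flat case. A \emph{membrane} is a pair $(\Omega,V)$, where $\Omega$ is admissible and $V$ is an integral $n$-varifold of finite mass, supported in $\overline D$, such that $\|V\|\ge\Hn\llcorner\partial^*\Omega$ and
\[
\int\dv_VX\,d\|V\|=-\int\vec H\cdot X\,d\|V\|\quad\text{for all }X\in C^1_c
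\]
with some $\vec H\in L^2(\|V\|)$. Its volume is $|\Omega|$ and its area is $\|V\|(\overline D)$. We set
\begin{align*}
E_\eps[\Omega,V]&=\eps^2\int|\vec H|^2d\|V\|+\|V\|(D)+\int_S\alpha\,d\|V\|,\\
E_0[\Omega]&=\Hn(\partial^*\Omega\cap D)+\int_{\partial^*\Omega\cap S}\alpha\,d\Hn .
\end{align*}
We write $E_\eps[\Omega]$ if $V$ is $\partial^*\Omega$ with multiplicity one.
\end{definition}

Clearly $E_\eps\ge E_0$. By \cite[Theorem 1]{Me13}, $\vec H$ is almost everywhere perpendicular to $V$, and it agrees almost everywhere on $S$ with the mean curvature vector of $S$.

A function $u\in W^{2,1}(\T^n)$ with $u\ge\psi$ and finite energy (\ref{problem}) defines a membrane of the same energy. Indeed, the first variation formula follows by smooth approximation, because $H\,(\nabla u,-1)$ is linear in $\nabla^2u$ with bounded coefficients.

We denote the outer normal of $\Omega$ by $\nu$, and put $H=\dv_{\partial\Omega}\nu$.

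\begin{definition}
The \emph{free part} of $\Omega$ is $M=\overline{\partial\Omega\cap D}$, and the \emph{free boundary} is $\Gamma=M\cap S$. Suppose that $M$ is a compact smooth embedded hypersurface with boundary $\Gamma$. We call $\Omega$ \emph{regular} if $M$ is transversal to $S$, and \emph{smoothly adhering} if $\partial\Omega$ is an embedded $C^{1,1}$ hypersurface. A regular set is an \emph{equilibrium} if $H$ is constant on $M$ and $-\nu\cdot e=\alpha$ on $\Gamma$.
\end{definition}

\subsection{Coordinates near an equilibrium}\label{s:coord}

Fix an equilibrium $\Omega_0$, with free part $M$ and free boundary $\Gamma$. Let $s$ be a smooth function on $M$, positive off $\Gamma$ and equal to $d$ near $\Gamma$. We use collar coordinates $(z,s)$ with $z\in\Gamma$.

Choose a smooth field $Z$ with $Z\cdot\nu=1$ on $M$ and $Z\cdot e=0$ near $\Gamma$. Its flow $\Xi(p,r)$, for $p\in M$ and $|r|<r_0$, parametrizes a neighborhood $U$ of $M$ in $\overline D$, and $\Omega_0\cap U=\{r<0\}$. After rescaling $Z$ along its flow lines, we have $dx=dp\,dr$. Near $\Gamma$ we have $d(\Xi(z,s,r))=s$.

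For small $a\in C^\infty(M)$, let $\Omega(a)$ be $\{r<a(p)\}$ in $U$ and $\Omega_0$ elsewhere. Let $H[a]$ be its mean curvature and $\vartheta[a]$ its contact angle, so that $\cos\vartheta[a]=-\nu\cdot e$. The first variation of $a\mapsto E_0[\Omega(a)]$ has the interior density $H[a]$, and its boundary density is a positive multiple of $\alpha-\cos\vartheta[a]$. The second variation $E_0''$ at $a=0$ is the quadratic form of the Jacobi operator with a Robin condition. We call $\Omega_0$ \emph{strictly stable} if $E_0''$ is positive definite.

Fix an orthonormal basis $g_1,g_2,\dots$ of $L^2(M)$ consisting of smooth functions, with $g_1$ constant. Extend $g_i$ to $U$ independently of $r$. Outside $U$, extend $g_1$ as a constant and the others by zero. Given $m$, put $g=(g_1,\dots,g_m)$ and define the \emph{moments}
\[
\tau(\Omega)=\int(1_\Omega-1_{\Omega_0})\,g\,dx\in\R^m .
\]

\section{Minimizers of $E_0$}\label{s:zero}

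This section concerns the periodic case.

\begin{proposition}\label{compact}
Every minimizing sequence of $E_0$ has a subsequence converging in $L^1$ to a minimizer. If $n\le3$, all minimizers are regular. A regular minimizer is an equilibrium with $H=0$, and each component of its free part meets $S$.
\end{proposition}

\begin{proof}
The set $D\cap\{x_{n+1}>y\}$, with $y$ slightly less than $\max\psi$, shows that $\inf E_0<1$. Let $E_0[\Omega]\le1-c$. For $y>\max\psi$, let $A(y)$ be the measure of the slice of $D\setminus\Omega$ at height $y$, and let $P(y)$ be the area of $\partial^*\Omega$ above this height.

Vertical slicing gives $A\le P\le1-c$ for almost every $y$. Hence the horizontal slices have perimeter at least $cA$, and $P^2\ge A^2+c(\int_y^\infty A)^2$. Adding $\{x_{n+1}>y\}$ to $\Omega$ shows that $P-A\le E_0[\Omega]-\inf E_0$. Therefore no volume escapes upward along a minimizing sequence. The first claim follows from BV compactness and the lower semicontinuity of the capillary energy \cite{Ma12}.

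Minimizers of a capillary energy with smooth coefficient in $(-1,1)$ are smooth up to the boundary, and satisfy Young's law, outside a closed singular set \cite{DM15}. This set has dimension at most $n-7$ in the interior and at most $n-4$ on the boundary \cite[Theorem 1.1]{CEL25}. It is thus empty for $n\le3$. Finally, a closed minimal component would be a horizontal torus, whose area is $1>\min E_0$.
\end{proof}

For a regular minimizer we have $E_0''\ge0$. A null function of $E_0''$ is therefore a first eigenfunction. On each component of $M$ it either vanishes identically or has a strict sign up to the boundary.

\begin{proposition}\label{graph}
Suppose $\alpha>|\nabla\psi|/\sqrt{1+|\nabla\psi|^2}$. Then every unit vector at angle at most $\theta$ from $-e$ has negative last component, and $\nu_{n+1}<0$ on the free part of every regular minimizer.
\end{proposition}

\begin{proof}
The hypothesis says that $\theta+\arctan|\nabla\psi|<\pi/2$, which gives the first claim. The Jacobi field $\nu_{n+1}$ is thus negative on $\Gamma$. Its positive part is a null function of $E_0''$ vanishing near $\Gamma$, hence zero. The strong maximum principle finishes the proof.
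\end{proof}

\begin{proposition}\label{generic}
Let $n\le3$. For almost every constant $\kappa$ with $0<\alpha+\kappa<1$, the energy $E_0$ with coefficient $\alpha+\kappa$ has a unique minimizer, and this minimizer is strictly stable.
\end{proposition}

\begin{proof}
The minimum value is concave in $\kappa$, so it has a second order Taylor expansion at almost every point. We may assume that $\kappa=0$ is such a point; let $A_0$ be the derivative there. With $A(\Omega)=\Hn(\partial^*\Omega\cap S)$, we have
\[
E_0[\Omega]+\kappa A(\Omega)\ge\min E_0+\kappa A_0-C\kappa^2
\]
for all $\Omega$ and all small $\kappa$. As $A(\Omega)$ is bounded, this implies
\begin{equation}\label{quad}
E_0[\Omega]-\min E_0\ge c\,(A(\Omega)-A_0)^2 .
\end{equation}
If a minimizer were not strictly stable, there would be a null function $k\ge0$ which is positive on some component of $M$. Along $\Omega(tk)$ the left side of (\ref{quad}) would be $o(t^2)$ and the right side at least $ct^2$. This is impossible.

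The union and the intersection of two minimizers are nested minimizers. By (\ref{quad}) they have the same adhered set, and so the same free boundary and the same tangent planes along it. They coincide by Hopf's lemma, the strong maximum principle and Proposition \ref{compact}.
\end{proof}

\section{Reduction to finite dimensions}\label{s:red}

We return to an arbitrary equilibrium $\Omega_0$, in either case.

\subsection{Folded graphs}

Surfaces tangent to $S$ can be written as graphs over $M$ after folding the collar. Fix a smooth function $Y$ on $[0,\infty)$ with $Y'>0$ on $(0,\infty)$, $Y(\rho)=\rho^2/2$ near $0$, and $Y(\rho)=\rho$ for $\rho\ge1$. Put
\[
\pi_\eps(z,s)=(z,\eps Y(s/\eps)),\qquad \omega=Y'(s/\eps),
\]
and let $\pi_\eps$ be the identity outside the collar. We also regard $\omega$ as a function on $\overline D$ through $d=\eps Y(s/\eps)$. Then $\omega\asymp\min\{s/\eps,1\}\asymp\min\{\sqrt{d/\eps},1\}$. The Jacobian $J$ of $\pi_\eps$ satisfies $J\asymp\omega$.

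For a small function $h$ on $M$ with $\partial_sh>0$ on $\Gamma$, define
\[
\mathbf x_h(p)=\Xi(\pi_\eps p,h(p)),\qquad \Sigma_h=\mathbf x_h(M),\qquad \Omega_h=\Omega(h\circ\pi_\eps^{-1}).
\]
Near $\Gamma$ use the coordinates $(z,y,r)$ with $y=d$. The outer normal $N$ of $\Sigma_h$ is the direction of the covector
\begin{equation}\label{normal}
\mathbf n_h=\omega\,(dr-\nabla_zh\cdot dz)-\partial_sh\,dy .
\end{equation}
Hence $N=-e$ on $\Gamma$, and $\Omega_h$ is smoothly adhering if $h$ is smooth. Its moments are $\int_MhJ\,g\circ\pi_\eps$.

The Euler--Lagrange operator of $\int(1+\eps^2H^2)$ is
\[
\Lambda[h]=H+\eps^2\bigl(-2\Delta H-2|\mathrm{II}|^2H+H^3\bigr),
\]
evaluated on $\Sigma_h$ and regarded as a function on $M$. Here $\mathrm{II}$ is the second fundamental form.

Let $\ell=\ell(z,h,\nabla_zh)$ be the length of the component of $Z$ normal to $\partial\Sigma_h$. On $\partial\Sigma_h$ the Laplacian of $d|_{\Sigma_h}$ equals $H-H_S$. Since $d=s^2/(2\eps)$ nearby, we get $\eps(H-H_S)=(\ell\,\partial_sh)^{-2}$ on $\Gamma$. The \emph{contact condition} thus has two equivalent forms:
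\begin{equation}\label{bc}
\eps(H-H_S)=\sqrt{1-\alpha}\quad\Longleftrightarrow\quad \partial_sh=B(z,h,\nabla_zh):=\ell^{-1}(1-\alpha)^{-1/4}.
\end{equation}

\subsection{The boundary layer}

For $\vartheta\in(0,\pi/2)$, let $\mathcal C_\vartheta$ be the planar curve starting at the origin whose tangent angle $\varphi$, as a function of the arclength $\sigma\ge0$, solves
\[
\varphi(0)=0,\qquad \varphi'=w:=\sqrt{1-\cos\beta},\qquad \beta:=\vartheta-\varphi .
\]
This is an arc of the borderline elastica. We have $w'=-\frac12\sin\beta$ and $w-2w''-w^3=0$, and $\beta$ decays exponentially.

Let $\mathcal S$ be the space of smooth functions of $\rho\ge0$ which decrease rapidly together with all their derivatives. Consider $h=a+\eps b(z,s/\eps)$ with $b(z,\cdot)\in\mathcal S$. Such layer terms are always multiplied by a fixed cutoff equal to $1$ near $\Gamma$.

Let $\bar\nu$ be the outer conormal in $S$ of the adhered set of $\Omega(a)$. Then $\ell=Z\cdot\bar\nu$. With $\ell_1=\partial_y\Xi\cdot\bar\nu$, we have $\cot\vartheta[a]=\ell\,\partial_sa+\ell_1$. After magnification by $1/\eps$ at $z$, the surface $\Sigma_h$ converges to the cylinder over the curve
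\begin{equation}\label{curve}
\rho\mapsto\bigl(\ell\,(\rho\,\partial_sa+b)+\ell_1Y\bigr)\bar\nu+Ye .
\end{equation}
There is exactly one $b\in\mathcal S$ for which (\ref{curve}) is a horizontal translate of $\mathcal C_{\vartheta[a]}$. Indeed, equating the heights defines a diffeomorphism $\rho\mapsto\sigma$ of $[0,\infty)$, and the horizontal components then determine $b$ up to a constant, which is fixed by decay. We denote this function by $\mathbf b[a]$. It depends smoothly on the $1$-jet of $a$ at $z$.

We write $k_\eps\sim\sum_j\eps^j(u_j(p)+v_j(z,s/\eps))$, with $u_j$ smooth and $v_j$ smooth with values in $\mathcal S$, if the following holds. For all $l$ and $K$, every sufficiently long partial sum differs from $k_\eps$ by $O(\eps^K)$ in $C^l$. Derivatives in any additional parameters are included in $C^l$. We call $u_j$ the \emph{outer} and $v_j$ the \emph{layer} coefficients.

\subsection{Statement}

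\begin{theorem}\label{reduction}
Let $n\ge1$ and let $\Omega_0$ be an equilibrium. There are $m\in\mathbb N$, positive constants $\tau_0,\delta_0,\eps_0,c$, and functions $h_\eps^\tau\in C^\infty(M)$ for $|\tau|\le\tau_0$ and $0<\eps\le\eps_0$, smooth in $\tau\in\R^m$ and continuous in $\eps$, with the following properties. Put $\Omega_\eps^\tau=\Omega_{h_\eps^\tau}$ and $\mathcal E_\eps(\tau)=E_\eps[\Omega_\eps^\tau]$.
\begin{enumerate}
\item $\Omega_\eps^\tau$ is smoothly adhering, has moments $\tau$, and satisfies (\ref{bc}).
\item $h_\eps^\tau\sim\sum_j\eps^j(a_j^\tau+\eps b_j^\tau(z,s/\eps))$, where $a_0^0=0$ and $b^\tau_0=\mathbf b[a_0^\tau]$. Moreover, $\mathcal E_\eps$ has an expansion to all orders, in $C^\infty$ with respect to $\tau$, which begins with
\[
\mathcal E_\eps(\tau)=E_0[\Omega(a_0^\tau)]+\eps F[\Omega(a_0^\tau)]+O(\eps^2).
\]
\item If a membrane satisfies $|\Omega\sd\Omega_0|\le\delta_0$, then $\tau=\tau(\Omega)$ satisfies $|\tau|\le\tau_0$, and
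\[
E_\eps[\Omega,V]\ge\mathcal E_\eps(\tau)+c\,|\Omega\sd\Omega_\eps^\tau|^2+c\,\bigl(\|V\|(\overline D)-\Hn(\partial^*\Omega)\bigr).
\]
\end{enumerate}
One may take $m$ as large, and then $\tau_0$ as small, as desired. The statements remain true when $\alpha$ is replaced by $\alpha+\kappa$ for a constant $|\kappa|\le\tau_0$, uniformly and with smooth dependence on $\kappa$; then $a_0^0=0$ for $\kappa=0$.
\end{theorem}

The constant $\kappa$ is carried through the proof as one more small parameter, with $M$, $\Xi$ and the profile $h_*$ below unchanged. We omit it from the notation. If $M$ is empty, we take $m=0$, and the theorem follows from Lemma \ref{dual} and the proof of Lemma \ref{trunc} with $X=0$ and $\Omega'=\Omega_0$. From now on $M$ is nonempty.

\section{Lower estimate}\label{s:lower}

In this section we calibrate every folded graph which is close to the expected profile and satisfies the contact condition. It need not solve any equation in the interior.

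\subsection{Foliation}

Put $\mu=1+\eps(\eps+s)^{-2}$, $h_*=\eps\,\mathbf b[0](z,s/\eps)$, and
\begin{gather*}
\|k\|_j=\sup_M\Bigl(|k|+|\nabla k|+\mu^{-1}\sum_{i=2}^j\eps^{i-2}|\nabla^ik|\Bigr),\\
\mathcal K=\{h\in C^6(M): h\text{ satisfies (\ref{bc})},\ \|h-h_*\|_6\le\delta\}.
\end{gather*}
We write $o(1)$ for quantities which become uniformly small if first $\delta$ and then $\eps$ is chosen small. The number $\delta$ is fixed in Lemma \ref{weier}. Constants do not depend on $\eps$ or on $h\in\mathcal K$.

Take a smooth $\zeta$ supported in $[0,1)$ with $\zeta(0)=0$ and $\zeta'(0)=1$. The operator
\[
Rh=h+\eps\,\zeta(s/\eps)\,\bigl(B(z,h,\nabla_zh)-\partial_sh\bigr)\big|_\Gamma
\]
produces functions satisfying (\ref{bc}), and it fixes those which already do. For $h\in\mathcal K$ and $|t|\le8\delta$, put $h^t=R(h+t)$. Since $\eps\mu\le2$, and $\mu\asymp1/\eps$ for $s\le\eps$, we have
\begin{equation}\label{leaves}
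h^0=h,\qquad \|\partial_th^t\|_5\le C,\qquad \partial_th^t=1+O(\eps),
\end{equation}
with $C$ independent of $\delta$. So the leaves $\Sigma_{h^t}$ foliate a neighborhood of $\{|r|\le6\delta\}$. We use the coordinates $\Psi(p,t)=\mathbf x_{h^t}(p)$, in which $dx=J\,\partial_th^t\,dp\,dt$. At each point, $N$, $H$ and $\Lambda$ refer to the leaf through that point.

By (\ref{normal}), $N$ and the differential of $\mathbf x_{h^t}$ are smooth functions of
\[
\mathbf j=(\pi_\eps p,\ h^t,\ \omega,\ \nabla h^t).
\]
The leaves are uniformly immersed, because $\omega+|\partial_sh^t|\ge c$ in the collar. The second fundamental form is linear in $\nabla\mathbf j$, with coefficients smooth in $\mathbf j$. Also $|\partial_t\mathbf j|\le C$, and $\eps^{i-1}(|\nabla^i\mathbf j|+|\nabla^i\partial_t\mathbf j|)\le C\mu$ for $1\le i\le3$. Therefore
\begin{equation}\label{bounds}
|H|+\eps|\nabla H|+|\partial_tH|+|\Lambda|+|\partial_t\Lambda|\le C\mu .
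\end{equation}

\subsection{Calibration}

Fix a smooth field $T$ with $T\cdot\nu>0$ on $M$ and $T=-e$ near $\Gamma$. Then $T\cdot N\ge c$, because $\theta<\pi/2$. Put
\[
X=fT,\qquad f=\frac{\eps H}{T\cdot N},
\]
so that $X\cdot N=\eps H$. Define symmetric forms $Q$ and $P$ by
\[
Q(\nu,\nu)=1-(X\cdot\nu)^2+2\eps\,(\dv X-\nu\cdot\nabla_\nu X)\quad(|\nu|=1),
\]
and $P=2Q-Q(N,N)\,\mathrm{Id}$. With $\xi=PN$, every unit vector satisfies
\begin{equation}\label{excess}
Q(\nu,\nu)=\xi\cdot\nu+\tfrac12P(\nu-N,\nu-N).
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}\label{weier}
For small $\delta$ and $\eps$, we have $Q=\mathrm{Id}+O(\eps)$ where $d\ge\delta$. Where $d\le\delta$, the following hold:
\begin{enumerate}
\item $P,Q\ge c\,(\mathrm{Id}+\omega^{-1}\Pi)$;
\item $Q(\nu,\nu)+\alpha_\eps\,e\cdot\nu\ge c\,(\omega+|\Pi\nu|)$ for $|\nu|=1$, and $Q(N,N)+\alpha_\eps\,e\cdot N\le C\omega$;
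\item $\xi$ is bounded, and $\xi\cdot e\to-\alpha_\eps$ uniformly as $d\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from (\ref{bounds}). For $d\le\delta$ we have $X=-fe$, and so
\begin{multline}\label{Qformula}
Q(\nu,\nu)=1-f^2(e\cdot\nu)^2-2\eps\,\partial_ef\,|\Pi\nu|^2\\
+2\eps\,(e\cdot\nu)\,\Pi\nu\cdot\nabla f+2\eps f\bigl(H_S+\nabla^2d(\nu,\nu)\bigr).
\end{multline}

We first compute this form for the profile $\mathcal C_\theta$, where $\theta=\theta(z)$. There $f$ becomes $f_*=w/\cos\varphi$, and $Q$ becomes
\[
Q_*=Q_v\,e\otimes e+Q_h\Pi,\qquad Q_v=1-f_*^2,\qquad Q_h=1-2f_*'/\sin\varphi .
\]
Using $\varphi'=w$, $w'=-\frac12\sin\beta$ and $w^2=1-\cos\beta$, we find
\[
q_*:=Q_v\cos^2\varphi+Q_h\sin^2\varphi=\cos\beta+\sin\beta\tan\varphi-2w^2\tan^2\varphi .
\]
The eigenvalues $P_v=2Q_v-q_*$ and $P_h=2Q_h-q_*$ satisfy $P_v\cos^2\varphi+P_h\sin^2\varphi=q_*$. Hence
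\begin{gather*}
P_v=\cos\beta-\sin\beta\tan\varphi=\frac{\cos\theta}{\cos\varphi},\\
P_h\sin^2\varphi=\sin\theta\sin\varphi+\sin\beta\tan\varphi\,\Bigl(1-2\tan\frac\beta2\tan\varphi\Bigr).
\end{gather*}
The last bracket is positive: since $\beta+\varphi=\theta<\pi/2$, we have $2\tan\frac\beta2\tan\varphi\le\tan\beta\tan\varphi<1$. As $\sin\varphi\asymp\omega$, we obtain $P_v\asymp1$, $P_h\asymp1/\omega$ and $q_*>0$. Moreover, for $|\nu|=1$,
\begin{equation}\label{model}
Q_*(\nu,\nu)+\cos\theta\;e\cdot\nu=\tfrac12P_h\bigl(|\Pi\nu|^2+\sin^2\varphi\bigr)+\tfrac12P_v\,(e\cdot\nu+\cos\varphi)^2 .
\end{equation}

We now compare $Q$ with $Q_*$ at $\rho=s/\eps$. For $s\le\delta$ and $i\le2$, the quantities $(\eps\nabla)^i\mathbf j$ differ by $o(1)$ from those of the profile frozen at $z$. With (\ref{normal}) and (\ref{bounds}), this gives
\begin{gather*}
f=f_*+o(1),\qquad \eps\partial_sf=\partial_\rho f_*+o(1),\qquad \eps|\nabla_zf|+\eps|\partial_tf|=o(1),\\
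|\Pi N|=(1+o(1))\sin\varphi .
\end{gather*}
The vectors $\nabla_z\Psi$ and $\partial_t\Psi$ span $e^\perp$ uniformly, and $e\cdot\partial_s\Psi=\omega$. Hence $\eps|\Pi\nabla f|=o(1)$ and $\eps\partial_ef=f_*'/\sin\varphi+o(1)\omega^{-1}$. By (\ref{Qformula}), $Q-Q_*$ is the sum of $o(1)\omega^{-1}\Pi$ and a form of norm $o(1)$. In particular $Q(N,N)=q_*+o(1)$, and (1) follows.

On $S$, condition (\ref{bc}) gives
\[
Q(e,e)=1-(f-\eps H_S)^2+\eps^2H_S^2=\alpha_\eps .
\]
This proves (3), because $|\Pi N|\le C\omega$.

For (2), it suffices to consider $e\cdot\nu\le0$. Let $\mathcal D(\nu)$ be the difference between $Q(\nu,\nu)+\alpha_\eps e\cdot\nu$ and (\ref{model}). The function $\mathcal D(-e)$ vanishes at $\rho=0$, and both it and its $\rho$-derivative are $o(1)$. Thus $\mathcal D(-e)=o(1)\omega$. Since $|\nu+e|\le2|\Pi\nu|$, it follows that
\[
\mathcal D(\nu)=o(1)\bigl(\omega+|\Pi\nu|+\omega^{-1}|\Pi\nu|^2\bigr).
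\]
As $2|\Pi\nu|\le\omega+\omega^{-1}|\Pi\nu|^2$, both claims in (2) now follow from (\ref{model}).
\end{proof}

Let $\chi=\chi(r)\in[0,1]$ be a cutoff equal to $1$ for $|r|\le4\delta$ and to $0$ for $|r|\ge5\delta$. Define $\Phi(x,\nu)$ on all of $D$ by the formula for $Q(\nu,\nu)$, with $\chi X$ in place of $X$. Then $\Phi=1+O(\eps)$ for $d\ge\delta$, while
\begin{equation}\label{cutoff}
\Phi\ge\chi\,Q(\nu,\nu)+(1-\chi)-C\eps|\Pi\nu|\qquad\text{for }d\le\delta .
\end{equation}
In particular $\Phi\ge c$. We introduce the first order energy
\[
G[\Omega]=\int_{\partial^*\Omega\cap D}\Phi(x,\nu)\,d\Hn+\int_{\partial^*\Omega\cap S}\alpha_\eps\,d\Hn .
\]

\begin{lemma}\label{dual}
Every membrane satisfies
\[
E_\eps[\Omega,V]\ge G[\Omega]+c\,\bigl(\|V\|(\overline D)-\Hn(\partial^*\Omega)\bigr).
\]
Moreover, $E_\eps[\Omega_h]=G[\Omega_h]$.
\end{lemma}

\begin{proof}
The field $\chi X$ is not $C^1$ at $S$, so we approximate it. Near $S$ write $\chi X=-\bar fe$, and replace $\bar f(x)$ by $\bar f(x+\eta\,\zeta_0(d)e)$. Here $\zeta_0$ is a cutoff equal to $1$ near $0$ and supported in $[0,\delta)$, and $\eta>0$ is small. The resulting field $X_\eta$ is $C^1$ on $\overline D$ and normal to $S$.

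By the locality of $\vec H$, we have $\dv_VX_\eta=-\vec H\cdot X_\eta$ almost everywhere on $S$. So the first variation formula holds with the integrals taken over $D$ only. In (\ref{Qformula}), $-\partial_ef$ is bounded below by Lemma \ref{weier}(1), and the other terms are bounded. Thus $\dv_VX_\eta$ is bounded below uniformly in $\eta$, and Fatou's lemma gives
\[
\int_D\dv_V(\chi X)\,d\|V\|\le-\int_D\vec H\cdot\chi X\,d\|V\| .
\]
Since $\vec H$ is parallel to the normal $\nu$ of $V$, we have $-2\eps\vec H\cdot\chi X-(\chi X\cdot\nu)^2\le\eps^2|\vec H|^2$. Hence
\[
E_\eps[\Omega,V]\ge\int_D\Phi\,d\|V\|+\int_S\alpha_\eps\,d\|V\|,
\]
which gives the first claim. On $\Sigma_h$ the field $X$ is $C^1$ up to the boundary, is normal there, and satisfies $X\cdot N=\eps H$. The divergence theorem on $\Sigma_h$ gives the second claim.
\end{proof}

\begin{lemma}\label{identity}
If $\Omega\sd\Omega_h\subset\{|t|\le\delta\}$, then
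\[
G[\Omega]-G[\Omega_h]=\int(1_\Omega-1_{\Omega_h})\,\Lambda\,dx+\frac12\int_{\partial^*\Omega\cap D}P(\nu-N,\nu-N)\,d\Hn .
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be a variation of a leaf with compact support in $D$. By (\ref{excess}) and the divergence theorem on $\Sigma$,
\[
\int_\Sigma(1+\eps^2H^2)-\int_\Sigma\xi\cdot\nu=\int_\Sigma\Bigl((\eps H-X\cdot\nu)^2+\tfrac12P(\nu-N,\nu-N)\Bigr)+\text{const}.
\]
The right side is stationary at the leaf. Hence $\dv\xi=\Lambda$. Now apply the divergence theorem to $(1_\Omega-1_{\Omega_h})\xi$ on $\{d>\eta\}$ and let $\eta\downarrow0$, using Lemma \ref{weier}(3) and (\ref{excess}).
\end{proof}

\subsection{A weighted Poincar\'e inequality}

Suppose that $\Omega\sd\Omega_h\subset\{|t|\le t_1\}$ with $t_1\le\delta$. Let $\hat\Omega=\Psi^{-1}(\Omega)$. Let $\hat\nu=(\hat\nu',\hat\nu_t)$ be its outer normal over the interior of $M$, for the product metric. Put $\Theta=1_{\hat\Omega}-1_{\{t<0\}}$ and
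\[
u^\pm(p)=\int_{\pm t>0}\Theta\,t\,dt\ge0,\qquad u=u^++u^-,\qquad v(p)=\int\Theta\,dt,
\]
\[
I[\Omega]=\int_M\omega u,\qquad \mathcal X=\int_{\partial^*\hat\Omega}\omega\,(1-\hat\nu_t)\,d\Hn .
\]
We have $\int|\Theta|\,dt\le2\sqrt u$, and therefore $I[\Omega]\ge c\,|\Omega\sd\Omega_h|^2$.

The last term in Lemma \ref{identity} controls $\mathcal X$. Indeed, $D\Psi$ is bounded and $e\cdot D\Psi=\omega\,ds$ in the collar. So Lemma \ref{weier}(1) gives $P\ge c\,\omega^{-1}D\Psi D\Psi^T$. The vector $\mathbf v=D\Psi^T\nu$ has direction $\hat\nu$. The vector $\mathbf v_0=D\Psi^TN$ has direction $\partial_t$, and its length is $\partial_th^t\,Z\cdot N\ge c\omega$. Thus
\[
P(\nu-N,\nu-N)\ge c\,\omega^{-1}|\mathbf v-\mathbf v_0|^2\ge c\,|\mathbf v|\,(1-\hat\nu_t).
\]
The area element of $\partial^*\Omega$ is $|\det D\Psi|/|\mathbf v|$ times that of $\partial^*\hat\Omega$. Hence
\begin{equation}\label{X}
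\int_{\partial^*\Omega\cap D}P(\nu-N,\nu-N)\,d\Hn\ge c\,\mathcal X .
\end{equation}

\begin{lemma}\label{poincare}
For every $\eta>0$ there are $m$, $t_1$ and $C$ such that, for small $\eps$,
\[
\int_M\mu\,\omega u\le\eta\,\mathcal X+C\,|\tau(\Omega)-\tau(\Omega_h)|^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\mathcal X<\infty$. Integration in $t$ gives $\int_{\partial^*\hat\Omega}\omega t^2\hat\nu_t=2I$, so $\int_{\partial^*\hat\Omega}\omega t^2\le2I+t_1^2\mathcal X$. Since $|\hat\nu'|^2\le2(1-\hat\nu_t)$, we obtain for $t_1\le\eta$
\begin{equation}\label{bv}
\int\omega\,(|Du^+|+|Du^-|)\le\int_{\partial^*\hat\Omega}\omega|t||\hat\nu'|\le2\eta\mathcal X+\eta^{-1}I .
\end{equation}
The weight $\omega$ is comparable to a nondecreasing function of $s$. Integration in the direction of increasing $s$ therefore gives, for almost every $s$ in the collar,
\begin{equation}\label{trace}
\omega(s)\int_\Gamma u(z,s)\,dz\le C\Bigl(I+\int\omega|Du|\Bigr).
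\end{equation}
Since $\int\mu\,ds\le C$, we get $\int\mu\omega u\le C(\eta\mathcal X+\eta^{-1}I)$. After renaming $\eta$, it suffices to prove that $I\le\eta^2\mathcal X+C|\tau(\Omega)-\tau(\Omega_h)|^2$.

If this fails, there are examples with $m=j$, with $t_1,\eps\le1/j$, and with
\[
I_j>\eta^2\mathcal X_j+j\,|\tau(\Omega_j)-\tau(\Omega_{h_j})|^2 .
\]
By (\ref{bv}), the functions $u_j^\pm/I_j$ are locally bounded in BV in the interior of $M$. By (\ref{trace}), $\int_{\{s<s_1\}}\omega u_j\le Cs_1I_j$ for all small $s_1$. So a subsequence of $u_j^\pm/I_j$ converges in $L^1_{\rm loc}$, and the two limits have total integral $1$.

Let $\mathcal N_j\subset M$ be the set of $p$ over which the fiber of $\hat\Omega_j$ is not of the form $\{t<\text{const}\}$. Almost every such fiber has a boundary point with $\hat\nu_t<0$, so $\int_{\mathcal N_j}\omega\le\mathcal X_j$. On $\mathcal N_j$ we have $v_j^2+u_j\le C/j^2$. Off $\mathcal N_j$ we have $v_j=(2u_j^+)^{1/2}-(2u_j^-)^{1/2}$ and $v_j^2=2u_j$. It follows that $v_j/\sqrt{I_j}$ converges in $L^2_{\rm loc}$ to some $v_\infty$ with $\int v_\infty^2=2$.

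The region $\{s<s_1\}$ contributes at most $C_is_1\sqrt{I_j}$ to the $i$-th moment, by $\int|\Theta|\,dt\le2\sqrt u$ and the Cauchy--Schwarz inequality. Hence the $i$-th moment difference divided by $\sqrt{I_j}$ converges to $\int v_\infty g_i$. All these integrals vanish, which is a contradiction.
\end{proof}

By (\ref{bounds}), $|\Lambda(p,t)-\Lambda[h](p)|\le C\mu|t|$. Combining this with Lemma \ref{identity}, (\ref{X}) and Lemma \ref{poincare}, we obtain the local estimate.

\begin{proposition}\label{local}
There are $t_1>0$ and $C$ such that, for all large $m$, small $\eps$ and $h\in\mathcal K$, every admissible set with $\Omega\sd\Omega_h\subset\{|t|\le t_1\}$ satisfies
\[
G[\Omega]\ge E_\eps[\Omega_h]+\int(1_\Omega-1_{\Omega_h})\,\Lambda[h](p)\,dx+I[\Omega]-C\,|\tau(\Omega)-\tau(\Omega_h)|^2 .
\]
\end{proposition}

\subsection{Truncation}\label{s:trunc}

We next pass from uniform closeness to closeness in $L^1$. Put $\gamma=(2n+1)/(2n+2)<1$.

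\begin{lemma}\label{trunc}
There is $\delta_1>0$ with the following property. If $|\Omega\sd\Omega_h|\le\delta_1$, then there is an admissible $\Omega'$ such that $\Omega'\sd\Omega_h\subset\{|t|\le t_1\}$, $|\Omega\sd\Omega'|\le|\Omega\sd\Omega_h|$, and
\[
G[\Omega]\ge G[\Omega']+c\,|\Omega\sd\Omega'|^\gamma .
\]
\end{lemma}

\begin{proof}
We first show that every set $\mathcal O\subset D$ of small volume satisfies
\begin{equation}\label{iso}
\mathcal P:=\int_{\partial^*\mathcal O\cap D}\omega\,d\Hn\ge c\,|\mathcal O|^\gamma .
\end{equation}
Let $\zeta_1(d)\in[0,1]$ be a cutoff equal to $1$ for $d\le\delta$ and supported where $d$ is smooth. Recall that $\omega\ge c\min\{\sqrt d,1\}$. The divergence theorem for $\zeta_1\sqrt d\,e$ gives, for $0<y<\delta$,
\[
|\mathcal O\cap\{d<y\}|\le C\sqrt y\,(\mathcal P+|\mathcal O|).
\]
The relative isoperimetric inequality in $\{d>y\}$ gives
\[
|\mathcal O\cap\{d>y\}|^{n/(n+1)}\le C\mathcal P/\sqrt y .
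\]
Take $y=|\mathcal O|^{1/(n+1)}$. One of the two parts has at least half the volume, and (\ref{iso}) follows.

Put $\tilde\Phi=\Phi+\zeta_1\alpha_\eps\,e\cdot\nu$. By Lemma \ref{weier}(2) and (\ref{cutoff}), we have $\tilde\Phi\ge c\omega$ everywhere, and $\tilde\Phi(x,N)\le C\omega$ for $|t|\le\delta$. The divergence theorem for $\zeta_1\alpha_\eps e$ gives
\[
G[\Omega]-G[\Omega']=\int_{\partial^*\Omega\cap D}\tilde\Phi-\int_{\partial^*\Omega'\cap D}\tilde\Phi+O(|\Omega\sd\Omega'|).
\]

For $0<t\le t_1$, let $\Omega_t'=(\Omega\cap\Omega_{h^t})\cup\Omega_{h^{-t}}$ and $\mathsf m(t)=|\Omega\sd\Omega_t'|$. For almost every $t$, the boundary of $\Omega\sd\Omega'_t$ in $D$ consists of the removed part of $\partial^*\Omega$ and of the new faces of $\Omega_t'$. These faces lie on the two leaves and have normal $N$. The integral of $\omega$ over them is comparable to $|\mathsf m'(t)|$. By (\ref{iso}), for small $\delta_1$,
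\[
G[\Omega]-G[\Omega_t']\ge c\,\mathsf m(t)^\gamma-C|\mathsf m'(t)| .
\]
If $\mathsf m(t_1)=0$, take $\Omega'=\Omega$. Otherwise $\int_0^{t_1}|\mathsf m'|\,\mathsf m^{-\gamma}\,dt\le\delta_1^{1-\gamma}/(1-\gamma)$. For small $\delta_1$ we can then choose $t$ with $C|\mathsf m'(t)|\le\frac c2\mathsf m(t)^\gamma$.
\end{proof}

\subsection{Completion of the lower estimate}

\begin{proposition}\label{lower}
Fix $m$ as in Proposition \ref{local}. Suppose that $h\in\mathcal K$ solves $\Lambda[h]=\lambda\cdot g\circ\pi_\eps$, where $\lambda\in\R^m$ and $|\lambda|\le C$. Then every membrane with $\tau(\Omega)=\tau(\Omega_h)$ and $|\Omega\sd\Omega_h|$ small, independently of $\eps$, satisfies
\[
E_\eps[\Omega,V]\ge E_\eps[\Omega_h]+c\,|\Omega\sd\Omega_h|^2+c\,\bigl(\|V\|(\overline D)-\Hn(\partial^*\Omega)\bigr).
\]
\end{proposition}

\begin{proof}
Take $\Omega'$ from Lemma \ref{trunc}. Then $|\tau(\Omega')-\tau(\Omega_h)|\le C|\Omega\sd\Omega'|$. The integral in Proposition \ref{local}, for $\Omega'$, equals $\lambda\cdot(\tau(\Omega')-\tau(\Omega_h))$. Hence
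\[
G[\Omega]\ge E_\eps[\Omega_h]+c\,|\Omega'\sd\Omega_h|^2+c\,|\Omega\sd\Omega'|^\gamma-C|\Omega\sd\Omega'| .
\]
The last term is absorbed because $\gamma<1$. Lemma \ref{dual} concludes the proof.
\end{proof}

\section{Construction of the solutions}\label{s:constr}

It remains to find $(h,\lambda)$ with
\begin{equation}\label{system}
\Lambda[h]=\lambda\cdot g\circ\pi_\eps\ \text{ on }M,\qquad \eps(H-H_S)=\sqrt{1-\alpha}\ \text{ on }\Gamma,\qquad \tau(\Omega_h)=\tau .
\end{equation}

\subsection{Outer and inner problems}

\begin{lemma}\label{outer}
For large $m$ and small $|\tau|$, the system
\[
H[a]=\lambda\cdot g,\qquad \cos\vartheta[a]=\alpha,\qquad \int_Mag=\tau
\]
has a smooth family of smooth solutions $(a_0^\tau,\lambda_0^\tau)$ with $a_0^0=0$. Its linearization at these solutions is uniquely solvable for all smooth data.
\end{lemma}

\begin{proof}
At $\tau=0$ we take $a=0$, and $\lambda\cdot g$ is the constant mean curvature of $M$. By G{\aa}rding's inequality and Rellich's theorem, $E_0''$ is coercive on the orthogonal complement of $g_1,\dots,g_m$ when $m$ is large. The linearized system is the Robin problem of this form with Lagrange multipliers. It is therefore invertible in H\"older spaces. Apply the implicit function theorem and elliptic regularity.
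\end{proof}

We now fix $m$ so that Proposition \ref{local} and Lemma \ref{outer} apply. Let $\mathcal I[a,b]\in\mathcal S$ be the value of $w-2w''-w^3$ on the curve (\ref{curve}), where $w$ is its curvature and primes are arclength derivatives. Then $\mathcal I[a,\mathbf b[a]]=0$.

\begin{lemma}\label{inner}
The derivative $D_b\mathcal I$ at $(a,\mathbf b[a])$ is a bijection of $\mathcal S$. Its inverse depends smoothly on the $1$-jet of $a$.
\end{lemma}

\begin{proof}
A variation $\dot b$ causes the normal displacement $\phi=\ell\,\dot b\sin\varphi$. This correspondence is a bijection from $\mathcal S$ onto $\{\phi\in\mathcal S:\phi(0)=0\}$. Tangential displacements do not contribute, since the curve solves $\mathcal I=0$. Thus
\[
D_b\mathcal I\,\dot b=2\phi''''-\phi''+\sum_{i\le3}c_i\phi^{(i)},\qquad c_i\in\mathcal S .
\]
The operator $2\partial^4-\partial^2$ maps $\mathcal S$ onto $\mathcal S$, with kernel spanned by $e^{-\sigma/\sqrt2}$. On $[\sigma_1,\infty)$ with $\sigma_1$ large, the full operator is also onto with one-dimensional kernel. This follows from a Neumann series in the norm $\sum_{i\le3}\sup\sigma^4|\phi^{(i)}|$, and the equation then gives rapid decay. Solutions extend uniquely to $[0,\infty)$, and all these operations are smooth in the parameters.

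Translation along the asymptote shows that the kernel is spanned by $\sin\beta$. Since $\sin\beta\ne0$ at $\sigma=0$, the condition $\phi(0)=0$ selects exactly one solution.
\end{proof}

\subsection{Formal solutions}

\begin{proposition}\label{formal}
There are series $\sum_j\eps^j(a_j+\eps b_j)$ and $\sum_j\eps^j\lambda_j$, smooth in $\tau$, which solve (\ref{system}) to all orders. Here $(a_0,\lambda_0)$ is given by Lemma \ref{outer}, and $b_0=\mathbf b[a_0]$.
\end{proposition}

\begin{proof}
Families which have an expansion are stable under $\eps\nabla$ and under composition with smooth functions. To see the latter, replace the smooth functions of $s=\eps\rho$ in layer terms by their Taylor series. If $h$ is a partial sum, then $\mathbf j=(\pi_\eps p,h,\omega,\nabla h)$ has an expansion. The residual
\[
\mathcal R=\eps\,(\Lambda[h]-\lambda\cdot g\circ\pi_\eps)
\]
is a smooth function of $\eps$, $\lambda$ and $(\eps\nabla)^i\mathbf j$ for $i\le3$, so it has an expansion too. Its outer part is obtained by evaluating the same operator on the unfolded graph of $\sum\eps^ja_j$. Its leading layer coefficient is $\mathcal I[a_0,b_0]$.

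Let $j\ge1$. Suppose that the outer coefficients of $\mathcal R$ vanish up to order $j$. Suppose also that its layer coefficients, and the residuals of the other two equations, vanish up to order $j-1$. This holds for $j=1$ by the choice of $a_0$, $b_0$ and $\lambda_0$.

Add $\eps^j(a_j+\eps b_j)$ to $h$ and $\eps^j\lambda_j$ to $\lambda$. The coefficients just listed are unaffected, and the next ones change as follows.
\begin{itemize}
\item The outer coefficient of order $j+1$ changes by $DH[a_j]-\lambda_j\cdot g$.
\item The layer coefficient of order $j$ changes by $D\mathcal I[a_j,b_j]$.
\item The boundary residual of order $j$ changes by the linearization, in the direction $(a_j,b_j)$, of $(\ell\,(\partial_sa+\partial_\rho b))^{-2}-\sqrt{1-\alpha}$ at $\rho=0$.
\item The moment residual of order $j$ changes by $\int_Ma_jg$.
\end{itemize}
Write $b_j=D\mathbf b[a_j]+\tilde b_j$. Then $D\mathcal I[a_j,b_j]=D_b\mathcal I\,\tilde b_j$. By Lemma \ref{inner} we can choose $\tilde b_j$, independently of $a_j$, so that the layer coefficient vanishes.

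For $b=\mathbf b[a]$, the boundary expression equals $\sqrt{1-\cos\vartheta[a]}-\sqrt{1-\alpha}$. Its linearization at $a_0$ is a nonvanishing multiple of that of $\cos\vartheta[a]-\alpha$. The three remaining conditions thus form the linearized system of Lemma \ref{outer}, which determines $(a_j,\lambda_j)$.
\end{proof}

\subsection{Exact solutions}

\begin{proposition}\label{exact}
For small $|\tau|$ and $\eps$, the system (\ref{system}) has a smooth solution with $h\in\mathcal K$ and $\lambda$ bounded. It is smooth in $\tau$, continuous in $\eps$, and has the expansion of Proposition \ref{formal}.
\end{proposition}

\begin{proof}
Fix $l\ge10$ and a large $K$. Below, $L$ denotes exponents which depend on $l$ but not on $K$. Let $\bar h$ be a long partial sum corrected by the operator $R$, and let $\bar\lambda$ be the corresponding partial sum. Then $\bar h$ satisfies (\ref{bc}), and
\[
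\|\bar h-h_*\|_6\le C|\tau|+O(\eps)\le\delta/2 .
\]
The constant multiplying $|\tau|$ involves only $a_0$ and $b_0$, so the range of $\tau$ does not depend on $l$ or $K$.

We seek $h=\bar h+k$ and $\lambda=\bar\lambda+\lambda'$, where
\[
k=\phi/\omega,\qquad \phi\in C^{l+4,1/2}(M),\qquad \phi|_\Gamma=0 .
\]
Let $\mathcal G(\phi,\lambda')$ be the triple of residuals in (\ref{system}).

\emph{Step 1: there is no loss of derivatives.} Both $k$ and $s\nabla k=\nabla(sk)-k\nabla s$ belong to $C^{l+3,1/2}$. Hence $s\nabla^2k\in C^{l+2,1/2}$. Differentiating once shows that $s\,\mathcal F(p,h,\nabla h)\in C^{l+3,1/2}$ for every smooth $\mathcal F$. By (\ref{normal}), $N+e(\mathbf x_h)$ has this form near $\Gamma$.

Thus both $\mathbf x_h$ and $N$ belong to $C^{l+3,1/2}$, and the metric and $\mathrm{II}$ belong to $C^{l+2,1/2}$. So $\mathcal G$ is a smooth map into
\[
C^{l,1/2}(M)\times C^{l+2,1/2}(\Gamma)\times\R^m .
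\]
The same formulas give $\|D^2\mathcal G\|\le C\eps^{-L}$ on the ball of radius $\eps^L$. If the partial sum is long enough, then $\|\mathcal G(0)\|\le C\eps^K$.

\emph{Step 2: ellipticity.} The variation field of the surface is $kZ$. Its normal component $\hat\phi$ is $\phi$ times a smooth positive function, by (\ref{normal}). Its tangential component contributes only multiples of $k$, and $\|k\|_{C^{i,1/2}}\le C_\eps\|\phi\|_{C^{i+1,1/2}}$. So the principal parts of $D\mathcal G(0)$ are $2\eps^2\Delta^2\hat\phi$ on $M$ and $-\eps\Delta\hat\phi$ on $\Gamma$, with $\hat\phi=0$ on $\Gamma$.

This is Navier's boundary problem, and hence $D\mathcal G(0)$ is Fredholm of index zero. After rescaling balls of radius $\eps$ to unit size, the coefficients are uniformly bounded and uniformly elliptic. The local Schauder estimates \cite{ADN59} give
\begin{equation}\label{schauder}
\|\phi\|_{C^{l+4,1/2}}\le C\eps^{-L}\bigl(\|D\mathcal G(0)(\phi,\lambda')\|+\|\phi\|_{L^2}+|\lambda'|\bigr).
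\end{equation}

\emph{Step 3: the $L^2$ estimate.} Let $D\mathcal G(0)(\phi,\lambda')=(R_1,R_2,R_3)$. We may assume $R_2=0$, after subtracting a function with $\phi=\partial_s\phi=0$ and prescribed $\partial_s^2\phi$ on $\Gamma$. This costs a factor $\eps^{-L}$.

Then $k$ satisfies the linearization of (\ref{bc}). For small $\eta$, the function $h_\eta=R(\bar h+\eta k)$ lies in $\mathcal K$ and equals $\bar h+\eta k+O(\eta^2)$ in $C^6$. Apply Lemma \ref{dual} and Proposition \ref{local} twice: with center $\bar h$ and competitor $\Omega_{h_\eta}$, and with center $h_\eta$ and competitor $\Omega_{\bar h}$. Adding the two inequalities gives
\[
\int_M(\Lambda[h_\eta]-\Lambda[\bar h])(h_\eta-\bar h)J\ge c\int_M\omega\,(h_\eta-\bar h)^2-C\,|\tau(\Omega_{h_\eta})-\tau(\Omega_{\bar h})|^2 .
\]
Divide by $\eta^2$ and let $\eta\to0$. Since $D\Lambda[k]=R_1+\lambda'\cdot g\circ\pi_\eps$ and $\int kJ\,g\circ\pi_\eps=R_3$, we get
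\[
c\int_M\omega k^2\le\int_MR_1kJ+\lambda'\cdot R_3+C|R_3|^2 .
\]
Next test the first equation against fixed smooth functions which are supported away from $\Gamma$ and dual to $g_1,\dots,g_m$. Integration by parts gives $|\lambda'|\le C(\|R_1\|_{L^2}+\|\phi\|_{L^2})$. As $\phi^2\le C\omega k^2$, we conclude that
\[
\|\phi\|_{L^2}+|\lambda'|\le C(\|R_1\|_{L^2}+|R_3|).
\]
Together with (\ref{schauder}), this shows that $D\mathcal G(0)$ is invertible and that its inverse has norm at most $C\eps^{-L}$.

\emph{Step 4: the fixed point.} Take $K>3L+1$. By the contraction principle, $\mathcal G$ has exactly one zero in the ball of radius $\eps^{2L+1}$, and this zero has norm $O(\eps^{K-L})$. It is continuous in $\eps$ and smooth in $\tau$. Implicit differentiation bounds each $\tau$-derivative by a power of $1/\eps$ which is independent of $K$. By interpolation, each such derivative is $O(\eps^{K'})$, where $K'\to\infty$ as $K\to\infty$.

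We define $h$ by one fixed choice of $l$ and $K$. By uniqueness, the solutions obtained from larger choices agree with it for small $\eps$. This proves the expansion, and also that $h\in\mathcal K$.

\emph{Step 5: smoothness.} Interior smoothness is standard. Near a point of $\partial\Sigma_h$, write $\Sigma_h$ as a graph $y=u(x)$ in local coordinates on $S$, with $x_n$ transversal to the free boundary. Then $u\in C^{l+4,1/2}$, and on the free boundary we have $u=|\nabla u|=0$ and $\partial_n^2u>0$.

As in \cite{KN77}, take the partial Legendre transform $x_n\partial_nu-u$, as a function of $(x_1,\dots,x_{n-1},\partial_nu)$. It belongs to $C^{l+4,1/2}$ on a half ball. It solves a fourth order equation with a zero Dirichlet condition and the transformed contact condition, and all nonlinearities are smooth. The linearized problem has principal part $\mathcal L^2$ with boundary operators $\mathrm{id}$ and $\mathcal L$, where $\mathcal L$ is elliptic of second order. The complementing condition holds, and so the transform is smooth by \cite[Theorem 11.1]{ADN59}. Thus $\Sigma_h$ is smooth up to its boundary. Since $z$ and $s=\sqrt{2\eps d}$ are smooth coordinates on it, $h$ is smooth.
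\end{proof}

\subsection{Completion of the proof of Theorem \ref{reduction}}

Let $h_\eps^\tau$ be the solution of Proposition \ref{exact}. Statement (1) is clear. Statement (3) follows from Proposition \ref{lower}, if $\tau_0$ and then $\delta_0$ and $\eps_0$ are small.

The energy density on $M$ has an expansion, and the adhered energy is a smooth functional of $h|_\Gamma$ and $\eps$. So $\mathcal E_\eps$ has an expansion, and it remains to compute its first two terms.

Put $a=a_0+\eps a_1$. The moments of $\Omega(a)$ and $\Omega_h$ differ by $O(\eps^2)$, so $\int a_1g=0$. By the equations of Lemma \ref{outer}, $E_0[\Omega(a)]=E_0[\Omega(a_0)]+O(\eps^2)$. Up to $O(\eps^2)$, the difference $E_\eps[\Omega_h]-E_0[\Omega(a)]$ comes from the layer terms. We rescale these by $\eps$ and use their rapid decay. The difference divided by $\eps$ then converges to an integral over the free boundary of $\Omega(a_0)$. The integrand is the energy of $\mathcal C_\vartheta$ minus that of the broken line formed by the substrate and the asymptote of $\mathcal C_\vartheta$.

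Since $\cos\vartheta=\alpha$, the energy of the broken line is the length of its projection to the asymptote, which is $\int\cos\beta\,d\sigma$. Hence the integrand is
\[
\int_0^\infty(w^2+1-\cos\beta)\,d\sigma=2\int_0^\vartheta\sqrt{1-\cos\beta}\,d\beta=4(\sqrt2-\sqrt{1+\alpha}).
\]
This proves (2). \qed

\section{Minimizers of $E_\eps$}\label{s:main}

\subsection{Proof of Theorem \ref{main1}}

(1) By Proposition \ref{compact}, the minimizers of $E_0$ form a compact set in $L^1$, and each is an equilibrium. Cover this set by finitely many of the open $\delta_0$-neighborhoods given by Theorem \ref{reduction}.

We have $E_\eps\ge E_0$ and $\inf E_\eps\le\min E_0+O(\eps)$. So for small $\eps$, every membrane of energy at most $\inf E_\eps+\eps$ lies in one of these neighborhoods. By Theorem \ref{reduction}(3), $\inf E_\eps$ is the least of the minima of finitely many continuous functions $\mathcal E_\eps$ on closed balls. It is therefore attained. Moreover, every minimizer is one of the sets $\Omega^\tau_\eps$ with multiplicity one.

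(2) A subsequence converges to a minimizer $\Omega_0$ of $E_0$. Apply Theorem \ref{reduction} at $\Omega_0$. The minimizers are $\Omega_\eps^{\tau_\eps}$ with $\tau_\eps\to0$, so the convergence statements follow from the expansion of $h_\eps^\tau$. For any other minimizer $\Omega_1$ of $E_0$, Theorem \ref{reduction}(2) at $\Omega_0$ and at $\Omega_1$ gives
\[
\min E_0+\eps F[\Omega_0]+o(\eps)\le\min E_\eps\le\min E_0+\eps F[\Omega_1]+O(\eps^2).
\]
Hence $F[\Omega_0]\le F[\Omega_1]$.

(3) Consider a sequence as in (2). Every limit of normal vectors is a normal of $\partial\Omega_0$, or a unit vector at angle at most $\theta$ from $-e$ at a point of $\Gamma$. By Proposition \ref{graph}, the normal of every minimizer therefore has negative last component for small $\eps$. Each vertical line can then only enter $\Omega$ when moving upward, so $\partial\Omega$ is a $C^{1,1}$ graph. All $W^{2,1}$ graphs of finite energy are membranes, which gives the last claim.

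(4) By (2), all minimizers converge to the distinguished set $\Omega_0$. The Hessian of $\tau\mapsto E_0[\Omega(a_0^\tau)]$ at $0$ is the restriction of $E_0''$ to the range of the injective map $D_\tau a_0^\tau$. It is thus positive definite. Hence $\mathcal E_\eps$ is uniformly convex on a fixed ball for small $\eps$, and the minimizer $\tau_\eps$ is unique. Solving $\nabla\mathcal E_\eps=0$ order by order gives an expansion of $\tau_\eps$, and then of $h_\eps^{\tau_\eps}$. The last claim is Proposition \ref{generic}. \qed

\subsection{Proof of Theorem \ref{main2}}

We work in the flat case. Let $K_\alpha$ be the dilation of $B_1(\alpha e_{n+1})\cap D$ with unit volume. The quantitative capillary isoperimetric inequality \cite[Theorem 1.1]{PP24} states that, for $|\Omega|=1$,
\begin{equation}\label{qii}
E_0[\Omega]-E_0[K_\alpha]\ge c\min_{y\in\R^n\times\{0\}}|\Omega\sd(K_\alpha+y)|^2 .
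\end{equation}
Comparing the energies of two such caps shows that the area of $\partial K_\alpha$ is strictly decreasing in $\alpha$. So there is exactly one $\alpha_*\in(0,1)$ for which this area is $A$.

Apply Theorem \ref{reduction} to $\Omega_0=K_{\alpha_*}$. We choose $g_2,\dots,g_{n+1}$ proportional to $\nu_1,\dots,\nu_n$, and take $m>n+1$. Write $\tau'=(\tau_2,\dots,\tau_{n+1})$. Then $\tau'(\Omega_0+y)=c_0y+O(|y|^2)$ with $c_0\ne0$. Let $\mathcal T=\{\tau_1=0,\ \tau'=0\}$.

We first minimize $E_\eps$, with coefficient $\alpha_*+\kappa$, under the volume constraint alone. For small $\eps$ and $|\kappa|$, inequality (\ref{qii}) shows that almost minimizers are close to $\Omega_0$ after a horizontal translation. By Brouwer's theorem, a further small translation gives $\tau'=0$. The problem is thus reduced to minimizing $\mathcal E_\eps$ on $\mathcal T$ near $0$.

Let $\kappa=0$, let $\tau\in\mathcal T$ be small, and let $\mathsf d=|\Omega(a_0^\tau)\sd(\Omega_0+y)|$ with $y$ optimal in (\ref{qii}). Then $y$ is small and $|\tau-\tau(\Omega_0+y)|\le C\mathsf d$. The components $\tau'$ give $|y|\le C\mathsf d$, and hence $|\tau|\le C\mathsf d$. By (\ref{qii}),
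\[
E_0[\Omega(a_0^\tau)]\ge E_0[\Omega_0]+c|\tau|^2\qquad\text{on }\mathcal T.
\]
So $\mathcal E_\eps|_{\mathcal T}$ is uniformly convex near $0$ for small $\eps$ and $|\kappa|$. Consequently the volume constrained minimizer exists, is unique up to horizontal translations, and is continuous in $(\eps,\kappa)$. It is smoothly adhering, and its free and adhered parts are disks. Rotations and reflections fixing the vertical axis through its barycenter preserve the energy and the barycenter. By uniqueness they preserve the minimizer. By (\ref{qii}) and the expansion, its area tends to that of $\partial K_{\alpha_*+\kappa}$ as $\eps\downarrow0$.

Finally, given a large $W$, put $\eps^2=(1-\alpha_*-\kappa)/W$. Then
\[
E_\eps[\Omega,V]=\|V\|(\overline D)+\eps^2\Bigl(\int|\vec H|^2d\|V\|-W\|V\|(S)\Bigr).
\]
Let $\kappa$ run through a fixed small interval around $0$. The area of the minimizer is continuous in $\kappa$, and at the two endpoints it lies on opposite sides of $A$. So it equals $A$ for some $\kappa$. For this $\kappa$, the minimizers of the problem in Theorem \ref{main2} are exactly the volume constrained minimizers of $E_\eps$. \qed

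\end{document}
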